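# Mityagin's problem and the Kruglov property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which separable rearrangement invariant (r.i.) spaces $X$ on $[0,1]$, and which Orlicz spaces (separable or not), are isomorphic to an r.i. space on $(0,\infty)$. Apart from $L_1$ and $L_\infty$, this happens exactly when $X$ and its Köthe dual both have the Kruglov property. For arbitrary r.i. spaces we isolate the only other possibility and show that it occurs. We also prove uniqueness of r.i. structure for nonseparable Orlicz spaces, and show that $L_1+L_\infty$ is not isomorphic to a dual space.

## 1. Introduction

In 1970 Mityagin [M, p. 99] asked whether an r.i. space on $[0,1]$ other than $L_p$ can be isomorphic to an r.i. space on $(0,\infty)$. The question was one motivation for the memoir of Johnson, Maurey, Schechtman and Tzafriri [JMST]. They showed that some spaces can and some cannot, which left the problem of deciding which.

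For an r.i. space $X$ on $[0,1]$, let $Z_X^2$ be the space on $(0,\infty)$ defined by
$$\|f^*\chi_{[0,1]}\|_X+\|f^*\chi_{(1,\infty)}\|_2<\infty .$$
Let $t_1,t_2,\dots$ be uniformly distributed on $[0,1]$ and let $\nu$ be Poisson with mean $1$, all independent. The space $X$ has the *Kruglov property* if the operator
$$Kf=\sum_{i=1}^{\nu}f(t_i)$$
is bounded on $X$, where the underlying probability space is identified with $[0,1]$. See [AS] for a survey.

The following was known.

- If the Boyd indices satisfy $1<p_X\le q_X<\infty$, then $X\cong Z_X^2$ ([JMST, §8], [LT, 2.f.1]). This includes the isomorphisms $L_p\cong L_p\cap L_2$ for $2\le p<\infty$ and $L_p\cong L_p+L_2$ for $1<p\le2$, which are the starting point of [AM].
- More generally, Astashkin [A] proved that $X\cong Z_X^2$ whenever $X$ and its Köthe dual $X'$ have the Kruglov property. Huang, Sukochev and Zanin [HSZ] recently proved a noncommutative version.
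- Negative answers were known for particular classes: Orlicz spaces sufficiently close to $L_1$ [JMST, §8], and a class of spaces close to $L_\infty$ [AC].
- The isometric version of the question is treated in [FGHS, GH].

We prove that Astashkin's sufficient condition is necessary. Equality of spaces always means equality up to an equivalent norm.

**Theorem 1.** *Let $X$ be an r.i. space on $[0,1]$ which is separable or is an Orlicz space. Then $X$ is isomorphic to an r.i. space on $(0,\infty)$ if and only if $X=L_1$, or $X=L_\infty$, or both $X$ and $X'$ have the Kruglov property.*

For example, $\operatorname{Exp}L^p$ has the Kruglov property exactly when $p\le1$, and its Köthe dual $L\log^{1/p}L$ always has it [AS]. Hence $L\log^\alpha L$, $\alpha>0$, is isomorphic to an r.i. space on the half-line exactly when $\alpha\ge1$, and $\operatorname{Exp}L^p$ is so exactly when $p\le1$.

Theorem 1 follows from a result about general r.i. spaces. Let $X_a$ be the ideal of elements of $X$ with order continuous norm. Let $X_n\subset X$ be the lattice of functions constant on dyadic intervals of length $2^{-n}$. Call $X$ **recurrent** if the $X_n$ are uniformly lattice isomorphic to uniformly complemented sublattices of $(X/X_a)^{**}$. Separable spaces are never recurrent, and $L_\infty$ is the only recurrent Orlicz space (Section 6).

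**Theorem 2.** *Let $X\ne L_1$ be a nonrecurrent r.i. space on $[0,1]$ with $p_X=1$ or $q_X=\infty$. Let $Y$ be an r.i. space isomorphic to $X$.*

*(a) If $Y$ is a space on $[0,1]$, then $Y=X$.*

*(b) If $Y$ is a space on $(0,\infty)$, then $X$ and $X'$ have the Kruglov property, and $Y=Z_X^2$.*

For separable $X$, part (a) goes back to Kalton [K]. Here it also covers every nonseparable Orlicz space other than $L_\infty$.

Part (b) shows that any r.i. space on $[0,1]$ with a representation on the half-line is $L_1$, satisfies Astashkin's condition, or is recurrent. We do not classify the recurrent spaces, but the last alternative is needed even apart from $L_\infty$.

**Theorem 3.** *There is a Marcinkiewicz space $X\neq L_1,L_\infty$ on $[0,1]$ which fails the Kruglov property and is isomorphic to a Marcinkiewicz space on $(0,\infty)$.*

The proof of Theorem 2 has two parts. Sections 3 and 4 show that, under a complemented embedding of $X$ into itself, the maximum of the images of the Haar functions of a high level is large on a large set, with uniform constants. Section 5 extracts a Poisson process from infinitely many such embeddings, one for each unit interval of the half-line.

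Averaging over permutations and the use of conditionality of the Haar system are ideas from [JMST] and [K]. Lemma 3.3 is modelled on [HK, Proposition 3.3]. We do not use the structure theorems of those papers.

## 2. Preliminaries

Scalars are real and $m$ is Lebesgue measure. As in [LT], an r.i. space $W$ on $\Omega=[0,1]$ or $(0,\infty)$ is either maximal (it has the Fatou property) or minimal (integrable simple functions are dense), and $\|\chi_{[0,1]}\|_W=1$. We use the following standard facts; see [LT, §§1.b, 2.a–2.c].

**(P1)** The inclusion $W\subset W''$ is isometric, and conditional expectations are contractions. For a function $\xi$ on another measure space we write $\|\xi\|_W=\|\xi^*\|_{W''}$. By the Fatou property of $W''$, this quantity is lower semicontinuous under convergence in distribution on finite measure spaces.

**(P2)** Put $\varphi_W(t)=\|\chi_{[0,t]}\|_W$. Then $\varphi_W(t)\varphi_{W'}(t)=t$. For $X$ on $[0,1]$, we have $\varphi_X(0+)=0$ iff $X\ne L_\infty$, and $\varphi_{X'}(0+)=0$ iff $X\ne L_1$.

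**(P3)** For $0<\rho\le1$, the dilation $\sigma_\rho f=f(\cdot/\rho)$ satisfies $\rho\|f\|\le\|\sigma_\rho f\|\le\|f\|$. We have $q_X=\infty$ iff $\|\sigma_\rho\|_{X\to X}=1$ for all such $\rho$, and $p_X=1$ iff $q_{X'}=\infty$. If $X\neq L_\infty$ and the Haar system is an unconditional basic sequence in $X$, then $1<p_X\le q_X<\infty$ (apply [LT, 2.c.6] to $X_a$).

**(P4)** The dual $W^*$ is the direct sum of the band $W'$ and the band of singular functionals. Singular functionals vanish on $W_a$. For a map $B$ into $W^*$, we write the corresponding decomposition as $B=B^c+B^s$.

Khintchine's inequality gives, for $y_j\in L_1$,
$$\Big(\sum_j\|y_j\|_1^2\Big)^{1/2}\le\sqrt2\,\max_\pm\Big\|\sum_j\pm y_j\Big\|_1. \tag{1}$$

Let $\mathcal D_k$ be the set of dyadic subintervals of $[0,1)$ of length $2^{-k}$. Let $h_I$ be the Haar function with $|h_I|=\chi_I$. Put $\mathcal H_n=\operatorname{span}\{h_I:|I|\ge2^{-n}\}$ and $\mathcal H=\bigcup_n\mathcal H_n$.

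## 3. Pairs and their traces

Throughout Sections 3 and 4, $X$ is an r.i. space on $[0,1]$ such that
$$X\ne L_1,\qquad X\neq L_\infty,\qquad\text{and}\qquad p_X=1\ \text{ or }\ q_X=\infty .$$

A **$C$-pair** in a Banach lattice $Z$ consists of linear maps $A:\mathcal H\to Z$ and $B:\mathcal H\to Z^*$ with
$$\|Af\|\le C\|f\|_X,\qquad \|Bf\|\le C\|f\|_{X'}.$$
Its *traces* and *maximal functions* are
$$\tau_k(A,B)=\sum_{I\in\mathcal D_k}\langle Ah_I,Bh_I\rangle,\qquad M_kA=\max_{I\in\mathcal D_k}|Ah_I|,\qquad M_kB=\max_{I\in\mathcal D_k}|Bh_I|.$$
For scalars $(a_I)_{I\in\mathcal D_k}$, the average of $|\sum\pm a_IAh_I|$ over all signs dominates both $\max|a_IAh_I|$ and $2^{-1/2}(\sum|a_IAh_I|^2)^{1/2}$. Hence
$$\big\|\max_I|a_IAh_I|\big\|\le C\Big\|\sum_I a_I\chi_I\Big\|_X,\qquad \Big\|\Big(\sum_I|a_IAh_I|^2\Big)^{1/2}\Big\|\le\sqrt2\,C\Big\|\sum_I a_I\chi_I\Big\|_X. \tag{2}$$
The same estimates hold for $B$ and $X'$.

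**Lemma 3.1.** *Let $(A,B)$ be a $C$-pair in an r.i. space $W$ on $\Omega$, with $B(\mathcal H)\subset W'$. Then the functions*
$$F_k=\sum_{I\in\mathcal D_k}Ah_I\cdot Bh_I$$
*form a relatively weakly compact subset of $L_1(\Omega)$.*

*Proof.* For $w\in L_\infty(\Omega)$, define $D_w$ on $\mathcal H$ by $D_wh_I=(\int wF_k)h_I$ for $I\in\mathcal D_k$. We claim that
$$\|D_wf\|_X\le2C^2\|w\|_\infty\|f\|_X. \tag{3}$$

Fix $n$. For each dyadic $J$ with $|J|\ge2^{-n}$, consider the map of $[0,1)$ that exchanges the two halves of $J$ by translation. These maps generate a finite group of measure preserving transformations. The group permutes the Haar functions of each level $k\le n$ transitively, up to signs.

Let $\bar b$ be the average over this group of the bilinear form $b(f,g)=\int w\,Af\,Bg$ on $\mathcal H_n$. Then
$$|\bar b(f,g)|\le C^2\|w\|_\infty\|f\|_X\|g\|_{X'},\qquad \bar b(h_I,h_I)=2^{-k}\int wF_k\quad(I\in\mathcal D_k).$$
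If $I\ne J$ and $|J|\le|I|$, the exchange in $J$ fixes $h_I$ and changes the sign of $h_J$. So $\bar b(h_I,h_J)=\bar b(h_J,h_I)=0$, and therefore $\bar b(f,g)=\int (D_wf)g$. The orthogonal projection onto $\mathcal H_n$ has norm at most $2$ on $X'$. This proves (3), and in particular $\|F_k\|_1\le2C^2$.

Suppose that $\{F_k\}$ is not relatively weakly compact. By the Kadec–Pełczyński theorem [AK, §5.2], some subsequence $(F_{k_j})$ is equivalent to the unit vector basis of $\ell_1$. By Hahn–Banach there is $R$ such that, for any signs $\theta_j$, some $w$ with $\|w\|_\infty\le R$ satisfies $\int wF_{k_j}=\theta_j$ for all $j$.

Starting with $S_1=[0,1)$, define
$$g_j=\sum_{I\in\mathcal D_{k_j},\,I\subset S_j}h_I,\qquad S_{2j}=\{g_j=1\},\qquad S_{2j+1}=\{g_j=-1\}.$$
The sequence $(g_j)$ has the same joint distribution as the nonconstant Haar functions in their usual order, and $D_wg_j=\theta_jg_j$. By (3), the Haar system is unconditional in $X$. This contradicts (P3). ∎

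A family of positive elements has *overlap at most $L$* if the infimum of any $L+1$ of them is zero. Its sum is then at most $L$ times its maximum.

**Lemma 3.2.** *Given $C,\theta>0$, there are integers $L,k_0$, depending only on $X,C,\theta$, with the following property. For every $C$-pair $(A,B)$ in a Banach lattice and every $k\ge k_0$, there are elements $0\le x_I\le|Ah_I|$ and $0\le y_I\le|Bh_I|$, $I\in\mathcal D_k$, such that*
$$\sum_I\langle x_I,y_I\rangle\ge|\tau_k(A,B)|-\theta$$
*and one of the families $(x_I)$, $(y_I)$ has overlap at most $L$. In particular,*
$$|\tau_k(A,B)|\le\theta+L\langle M_kA,M_kB\rangle. \tag{4}$$

*Proof.* Since $X\ne L_2$, one of the ratios $\|f\|_2/\|f\|_X$ and $\|f\|_2/\|f\|_{X'}$ is unbounded on dyadic step functions. Assume that it is the first. In the other case exchange the roles of $A$ and $B$.

Put $\eta=\theta/(4C^2)$. Choose $k_0$ and $f\in X_{k_0}$ with $\|f\|_2=1$ and $\|f\|_X\le\eta$. Put $\varepsilon=\eta/\|f\|_\infty$ and $L=\lceil\varepsilon^{-2}\rceil$. For $k\ge k_0$, write $f=\sum_{I\in\mathcal D_k}a_I\chi_I$, and let $\pi$ be a uniformly random permutation of $\mathcal D_k$.

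For numbers $w_I\ge0$, put $s^2=\sum w_I^2$ and $Q=\sum a_{\pi(I)}^2w_I^2$. Then $\mathbb EQ=s^2$. The variables $a_{\pi(I)}^2$ are exchangeable with constant sum, so their covariances are nonpositive. Also $\int f^4\le\|f\|_\infty^2$. Thus $\operatorname{Var}Q\le\|f\|_\infty^2s^2\max w_I^2$. Since $s|\sqrt Q-s|\le|Q-s^2|$, we obtain
$$\Big(\sum w_I^2\Big)^{1/2}\le\mathbb E\Big(\sum a_{\pi(I)}^2w_I^2\Big)^{1/2}+\|f\|_\infty\max w_I .$$
By Krivine's functional calculus [LT, 1.d.1], this inequality holds for positive elements of any Banach lattice.

Put $u_I=|Ah_I|$, $U=(\sum u_I^2)^{1/2}$, $w_I=u_I\wedge\varepsilon U$ and $y_I=|Bh_I|$. The last inequality and (2) give $\|(\sum w_I^2)^{1/2}\|\le2\sqrt2\,C\eta$. By the lattice Cauchy–Schwarz inequality [LT, 1.d.2] and (2),
$$\sum\langle w_I,y_I\rangle\le4C^2\eta=\theta .$$
Take $x_I=u_I-w_I=(u_I-\varepsilon U)^+$. This family has overlap at most $L$: that is clear for scalars, and the functional calculus transfers it to lattices. ∎

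We write $(f\otimes u)(t,s)=f(t)u(s)$.

**Lemma 3.3.** *Let $W$ be an r.i. space on $\Omega$, and let $A:\mathcal H\to W$ be linear with $\|Af\|_W\le C\|f\|_X$. Let $E\subset\Omega$ have finite measure. Suppose that $(M_kA)|_E$ converges in distribution to $u$ along a subsequence. Then $\|f\otimes u\|_W\le C\|f\|_X$ for every simple $f$ on $[0,1]$. The same statement holds with $X'$ in place of $X$.*

*Proof.* We may assume $f\ge0$. Partition $E$ into sets $E_I$, $I\in\mathcal D_k$, with $M_kA=|Ah_I|$ on $E_I$. Let the $a_I$ be independent random variables distributed as $f$, and put $g_k=\sum a_I\chi_{E_I}|Ah_I|$. By (2),
$$\|g_k\|_W\le C\Big\|\sum a_I\chi_I\Big\|_X .$$
The right side tends to $C\|f\|_X$ in probability, by the law of large numbers and $\varphi_X(0+)=0$.

For $t>0$, the quantity $m\{g_k>t\}$ is the sum of the independent variables $m(E_I\cap\{a_I|Ah_I|>t\})$. The $I$-th variable is at most $m(E_I)$, and also at most
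$$\gamma_k=t^{-1}\|f\|_\infty\|\chi_E\|_{W'}\,C\varphi_X(2^{-k}).$$
So the variance of the sum is at most $m(E)\gamma_k$, which tends to $0$. Its mean is the measure of $\{f\otimes\chi_EM_kA>t\}$. Along the given subsequence, this tends to the measure of $\{f\otimes u>t\}$ for all but countably many $t$.

A diagonal argument over a countable dense set of such $t$ gives realizations of $g_k$, along a further subsequence, which converge in distribution to $f\otimes u$ and satisfy $\limsup\|g_k\|_W\le C\|f\|_X$. Now apply (P1). The proof for $X'$ is identical, since $\varphi_{X'}(0+)=0$. ∎

**Proposition 3.4.** *Let $(A,B)$ be a $C$-pair in an r.i. space $W$, with $B(\mathcal H)\subset W'$. Suppose that $|\tau_k(A,B)|\ge1/4$ for all $k$ in an infinite set $\Lambda$.*

*(a) On simple functions supported in $[0,1]$, the norms of $W$ and $X$ are equivalent, and so are those of $W'$ and $X'$.*

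*(b) There is $\delta=\delta(X,C)\in(0,1)$ such that, if $W$ is $X$ itself, then for all large $k\in\Lambda$,*
$$m\{M_kA>\delta\}>\delta\qquad\text{and}\qquad m\{M_kB>\delta\}>\delta .$$

*Proof.* We have $\int F_k=\tau_k(A,B)$. By (2), the sequences $M_kA$ and $M_kB$ are bounded in $L_1(E)$ for every $E$ of finite measure. By Lemma 3.1 and the Dunford–Pettis theorem, we can therefore choose such a set $E$ and a number $r$ so that
$$\Big|\int_{E_k}F_k\Big|\ge\frac15\quad(k\in\Lambda),\qquad\text{where } E_k=E\cap\{M_kA\le r,\ M_kB\le r\}.$$
If $\Omega=[0,1]$, we take $E=[0,1]$. Apply (4) with $\theta=1/10$ to the $C$-pair $(\chi_{E_k}A,B)$. For large $k\in\Lambda$ this gives
$$\int_E(M_kA\wedge r)(M_kB\wedge r)\ge c:=\frac1{10L}.$$
The constant $c$ depends only on $X$ and $C$, although $r$ depends on the pair.

The joint distributions of $(M_kA,M_kB)$ on $E$ are tight. Let $(u,v)$ be any limit in distribution along a subsequence of $\Lambda$. Then $\int uv\ge c$, and Lemma 3.3 gives, for simple $f$,
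$$\|f\otimes u\|_W\le C\|f\|_X,\qquad\|f\otimes v\|_{W'}\le C\|f\|_{X'}. \tag{5}$$

(a) For some $\rho\in(0,1)$, both $u$ and $v$ are at least $\rho$ on a set of measure $\rho$. By (5) and (P3),
$$\|f\|_W\le C\rho^{-2}\|f\|_X,\qquad \|f\|_{W'}\le C\rho^{-2}\|f\|_{X'}.$$
The reverse estimates follow by duality.

(b) Choose $\delta\in(0,1)$ with $2C\delta+C^2\max\{\varphi_X(\delta),\varphi_{X'}(\delta)\}<c$. Put $G=\{u>\delta,\ v>\delta\}$. By (5), $\|u\|_X\le C$ and $\|v\|_{X'}\le C$.

Suppose that $q_X=\infty$. If $u\ge t$ on a set of measure $\rho>0$, then (5) gives $t\|\sigma_\rho\|_{X\to X}\le C$, so $t\le C$. Thus $u\le C$ almost everywhere, and
$$c\le\int uv\le\delta\|u\|_1+\delta\|v\|_1+C\int_Gv\le2C\delta+C^2\varphi_X(m(G)).$$
Hence $m(G)>\delta$. If instead $p_X=1$, then $q_{X'}=\infty$, so $v\le C$, and the symmetric estimate again gives $m(G)>\delta$.

This holds for every subsequential limit $(u,v)$. Since $(\delta,\infty)^2$ is open, the portmanteau theorem proves (b). ∎

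## 4. Singular functionals

In this section we also assume that $X$ is not recurrent. For separable spaces there are no nonzero singular functionals, so Corollary 4.2 and Proposition 4.4 follow at once from Proposition 3.4. A reader interested only in that case can skip the proofs here.

**Lemma 4.1.** *For every $C$-pair $(A,B)$ in $X$, we have $\tau_k(A,B^s)\to0$.*

*Proof.* Let $q$ be the quotient map onto $Z=X/X_a$. By (P4), $(qA,B^s)$ is a $C$-pair in $Z$ with the same traces as $(A,B^s)$. Suppose that these traces exceed $2\theta>0$ in modulus for infinitely many $k$. For each large such $k$, take $x_I,y_I$ from Lemma 3.2, so that $\sum\langle x_I,y_I\rangle\ge\theta$.

There are band projections $Q_I$ on $Z^{**}$, any $L+1$ of which have product zero, with $\langle Q_Ix_I,y_I\rangle=\langle x_I,y_I\rangle$. Indeed, if $(x_I)$ has overlap at most $L$, take the projections onto the bands generated by the $x_I$ in $Z^{**}$. Otherwise take the adjoints of the projections onto the bands generated by the $y_I$ in $Z^*$.

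Each atom $P$ of the Boolean algebra generated by the $Q_I$ lies under at most $L$ of them. If it lies under any, assign it to an index $I$ with $P\le Q_I$ that maximizes $\langle Px_I,y_I\rangle$. Let $P_I$ be the sum of the atoms assigned to $I$. The $P_I$ are disjoint, and the numbers $d_I=\langle P_Ix_I,y_I\rangle$ satisfy
$$\sum d_I\ge\theta/L,\qquad 0\le d_I\le C^2\varphi_X(2^{-k})\varphi_{X'}(2^{-k})=C^22^{-k}.$$
Hence there are an integer $r$, independent of $k$, and a set $\mathcal S\subset\mathcal D_k$ of $2^{k-r}$ intervals with $d_I\ge2^{-k}\theta/(2L)$ for $I\in\mathcal S$.

Let $F=\operatorname{span}\{\chi_I:I\in\mathcal S\}\subset X$. Define $U:F\to Z^{**}$ and $V:Z^{**}\to F$ by
$$U\chi_I=P_Ix_I,\qquad Vz=\sum_{I\in\mathcal S}d_I^{-1}\langle P_Iz,y_I\rangle\chi_I .$$
Then $U$ is a lattice homomorphism, $VU$ is the identity, and $\|U\|\le C$ by (2). For $g=\sum b_I\chi_I$, (2) also gives
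$$\Big|\int (Vz)g\Big|\le\frac{2L}\theta\big\langle|z|,\max_I|b_I|y_I\big\rangle\le\frac{2LC}\theta\|z\|\,\|g\|_{X'} .$$
So $\|V\|\le2LC/\theta$.

By (P3), $F$ is $2^r$-isomorphic to $X_{k-r}$ as a lattice. Each $X_n$ is a $1$-complemented sublattice of $X_{n+1}$, and $k$ is arbitrarily large. So $X$ is recurrent, a contradiction. ∎

Lemma 4.1 and Proposition 3.4(b) give the following.

**Corollary 4.2.** *Let $(A,B)$ be a $C$-pair in $X$ with $\tau_k(A,B)\ge1/2$ for all large $k$, and let $\delta=\delta(X,C)$. Then, for all large $k$,*
$$m\{M_kA>\delta\}>\delta\qquad\text{and}\qquad m\{M_kB^c>\delta\}>\delta .$$

**Lemma 4.3.** *Let $(A,B)$ be a $C$-pair in an r.i. space $Y$ on $\Omega$, with $B=B^s$. For every $d\in\mathbb N$ there are disjoint sets $G_1,\dots,G_d\subset\Omega$ and maps $B_1,\dots,B_d$ such that each $(\chi_{G_j}A,B_j)$ is a $2C$-pair in $Y$ with the same traces as $(A,B)$.*

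*Proof.* Choose $e\in Y_+$ and a singular $\psi\ge0$ such that every $|Ah_I|$ is dominated by a multiple of $e$, and every $|Bh_I|$ by a multiple of $\psi$.

The finitely additive measure $\mu(E)=\psi(e\chi_E)$ is purely finitely additive. Indeed, a countably additive measure between $0$ and $\mu$ has the form $we\,dm$, where $w\ge0$ vanishes off the support of $e$. Then $\int wy\le\psi(y)$ whenever $0\le y\le ne$, and hence, by monotone convergence, for all $y\in Y_+$. Since $\psi$ is singular, $w=0$.

By the Yosida–Hewitt theorem [YH, Theorem 1.22], there are sets $E_p$ decreasing to a null set with $\mu(\Omega\setminus E_p)=0$. Thus
$$\langle\chi_{E_p}Ah_I,Bh_I\rangle=\langle Ah_I,Bh_I\rangle\qquad\text{for all } p \text{ and } I .$$

The space $Y$ is isometrically an order ideal in $(Y')^*$. So $Y^\perp$ is a band in $(Y')^{**}$, and restriction maps the complementary band isometrically onto $Y^*$. We may therefore regard $B$ as a map into $(Y')^{**}$. By the principle of local reflexivity, for all $l$ and $p$ there is a linear map $R:\mathcal H_l\to Y'$ with $\|Rf\|_{Y'}\le2C\|f\|_{X'}$ and
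$$\int_{E_p}Ah_I\,Rh_I=\langle Ah_I,Bh_I\rangle\qquad(|I|\ge2^{-l}).$$

Start with $p_1=1$, and let $R_l$ be such a map for $l$ and $p_l$. By dominated convergence, choose $p_{l+1}>p_l$ so that the set $S_l=E_{p_l}\setminus E_{p_{l+1}}$ satisfies
$$\Big|\int_{S_l}Ah_I\,R_lh_I-\langle Ah_I,Bh_I\rangle\Big|<\frac1l\qquad(|I|\ge2^{-l}).$$
Let $G_j$ be the union of the $S_l$ with $l\equiv j\pmod d$. Let $B_jf$ be the weak\* limit in $Y^*$ of $\chi_{S_l}R_lf$ along a fixed free ultrafilter on this residue class. Then $\|B_jf\|\le2C\|f\|_{X'}$, and $\langle\chi_{G_j}Ah_I,B_jh_I\rangle=\langle Ah_I,Bh_I\rangle$ for every $I$. ∎

**Proposition 4.4.** *Let $T$ be an isomorphism of $X$ onto an r.i. space $Y$ on $[0,1]$ or $(0,\infty)$. Then, on simple functions supported in $[0,1]$, the norms of $Y$ and $X$ are equivalent, and so are those of $Y'$ and $X'$.*

*Proof.* Let $C=\max\{\|T\|,\|T^{-1}\|\}$. The restrictions to $\mathcal H$ of $T$ and $B=(T^{-1})^*$ form a $C$-pair in $Y$ whose traces all equal $1$. If $|\tau_k(T,B^c)|\ge1/4$ infinitely often, Proposition 3.4(a) finishes the proof.

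Otherwise $\tau_k(T,B^s)\ge3/4$ for all large $k$. We show that this is impossible. Fix $d$, apply Lemma 4.3 to $(T,B^s)$, and put $A_j=T^{-1}\chi_{G_j}T$. Each $(A_j,T^*B_j)$ is a $2C^2$-pair in $X$ with traces $\tau_k(T,B^s)$. By Corollary 4.2 there is $k$ with $\|M_kA_j\|_1\ge\delta^2$ for all $j\le d$, where $\delta=\delta(X,2C^2)$.

Let $x=\sum_{I\in\mathcal D_k}\epsilon_Ih_I$ with independent random signs. Then $\mathbb E\|A_jx\|_1\ge\delta^2$. Since the $G_j$ are disjoint, $\|\sum_j\pm A_jx\|_1\le C^2$ for all signs. By (1),
$$d\delta^2\le\mathbb E\sum_{j\le d}\|A_jx\|_1\le\sqrt{2d}\,C^2 .$$
This is false for large $d$. ∎

## 5. Extracting a Poisson process

Put $h_{n,I}=h_I(\cdot-n)$ for $n\ge0$. Let $\mathcal G$ be the linear span of these functions on $(0,\infty)$.

**Proposition 5.1.** *Let $V\ne L_\infty$ be an r.i. space on $[0,1]$. Let $J:\mathcal G\to V$ be linear, with*
$$\|Jx\|_V\le C\|x^*\|_V\qquad\text{whenever } m(\operatorname{supp}x)\le1. \tag{6}$$
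*Suppose that there is $\delta\in(0,1)$ such that, for every $n$, there are arbitrarily large $k$ with*
$$m\Big\{\max_{I\in\mathcal D_k}|Jh_{n,I}|>\delta\Big\}>\delta. \tag{7}$$
*Then $V$ has the Kruglov property.*

*Proof.* Put $\beta=\delta/4$ and $\lambda=\beta/2$. Define $K_\lambda$ like $K$, but with a Poisson variable of mean $\lambda$. Fix a dyadic step function $f\ge0$. For large $N=2^l$, let $a_1,\dots,a_N$ be its values on the intervals $I_1,\dots,I_N$ of $\mathcal D_l$.

*Step 1: a random copy of $f$.* For each $n<N^2$, choose $k\ge l$ satisfying (7) and put
$$x_{n,i}=\sum_{I\in\mathcal D_k,\ I\subset I_i}\pm h_{n,I}\qquad(1\le i\le N).$$
If the signs are random, each point of the set in (7) belongs to $G_n=\{\max_i|Jx_{n,i}|>\delta\}$ with probability at least $1/2$. Fix signs for which $m(G_n)\ge2\beta$. The function $N^{-2}\sum_n\chi_{G_n}$ is at most $1$ and has integral at least $2\beta$. So it is at least $\beta$ on a set $G$ with $m(G)\ge\beta$.

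The $N^3$ functions $x_{n,i}$ are disjoint, and the modulus of each is the indicator of an interval of length $1/N$. Choose $\xi_1,\dots,\xi_N$ independently and uniformly among the functions $\pm x_{n,i}$. Put
$$\omega=(\xi_1,\dots,\xi_N),\qquad S_N(\omega,s)=\sum_{j=1}^Na_j(J\xi_j)(s).$$
For $s\in G$, the variables $(J\xi_j)(s)$ are independent, symmetric and identically distributed, and
$$\mathbb P\{|(J\xi_j)(s)|>\delta\}\ge\beta/N. \tag{8}$$

The event $\Gamma$ that the $\xi_j$ have disjoint supports has probability at least $1-1/N$. By (6),
$$\|S_N(\omega,\cdot)\|_V\le C\|f\|_V\qquad(\omega\in\Gamma). \tag{9}$$
In particular, the laws of $S_N$ under $\mathbb P\times m$ are tight. Pass to a subsequence along which they converge to the law of a variable $S$.

*Step 2: an upper bound for $S$.* Let $\Phi:\mathbb R\to\mathbb R$ be bounded and $1$-Lipschitz, and put $H_N(\omega)=\int_0^1\Phi(S_N(\omega,s))\,ds$. If $\omega,\omega'\in\Gamma$ differ in at most $\rho N$ coordinates, where $\rho\le1$, then (6) gives
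$$|H_N(\omega)-H_N(\omega')|\le2C\|f\|_\infty\varphi_V(\rho).$$

In a product of $N$ probability spaces, two sets of probability at least $\gamma$ are at Hamming distance $O_\gamma(\sqrt N)$, by the bounded differences inequality [Le, Chapter 1]. Apply this to the intersections of $\Gamma$ with sublevel and superlevel sets of $H_N$. Since $\mathbb P(\Gamma)\to1$ and $\varphi_V(0+)=0$, the difference between $H_N$ and its median tends to $0$ in probability. The $H_N$ are uniformly bounded and $\mathbb EH_N\to\mathbb E\Phi(S)$. Hence $H_N\to\mathbb E\Phi(S)$ in probability.

Using a countable convergence-determining family of functions $\Phi$, we can choose $\omega_N\in\Gamma$ such that $S_N(\omega_N,\cdot)\to S$ in distribution. By (9) and (P1),
$$\|S\|_V\le C\|f\|_V. \tag{10}$$

*Step 3: a lower bound for $S$.* Fix $s\in G$. Represent the variables $(J\xi_j)(s)$ in distribution as $\epsilon_jy_j$, with $y_j\ge0$ and independent random signs $\epsilon_j$. By (8), we can adjoin marks $\eta_j\in\{0,1\}$ so that the pairs $(y_j,\eta_j)$ are independent of each other and of the signs, and
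$$\mathbb P\{\eta_j=1\}=\beta/N,\qquad y_j\ge\delta\eta_j .$$

The event that no marked index has a negative sign has probability $(1-\lambda/N)^N\ge1/2$. Conditionally on this event, the $\eta_j$ are independent Bernoulli variables with parameter at least $\lambda/N$. Given all the $y_j$, all the $\eta_j$ and the signs at the marked indices, the sum over the unmarked indices is symmetric. So it is nonnegative with probability at least $1/2$.

Integrating over $G$, we obtain for $t>0$
$$(\mathbb P\times m)\{S_N>\delta t\}\ge\frac\beta4\,\mathbb P\Big\{\sum_ja_j\zeta_j>t\Big\},$$
where the $\zeta_j$ are independent Bernoulli variables with parameter $\lambda/N$. By Poisson's limit theorem, $\sum a_j\zeta_j\to K_\lambda f$ in distribution. Therefore
$$\mathbb P\{S>\delta t\}\ge\frac\beta4\,\mathbb P\{K_\lambda f>t\},$$
first at continuity points and then, by right continuity, for all $t>0$. By (10) and (P3), $\|K_\lambda f\|_V\le4C(\beta\delta)^{-1}\|f\|_V$.

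The variable $Kf$ is stochastically dominated by a sum of $\lceil1/\lambda\rceil$ independent copies of $K_\lambda f$. So
$$\|Kf\|_{V''}\le C_1\|f\|_{V''},$$
with $C_1$ independent of $f$. Monotone convergence extends this to all nonnegative decreasing $f\in V''$. Since $|Kf|\le K|f|$, and $K|f|$ is distributed as $Kf^*$, it holds for all $f\in V''$. This finishes the proof when $V$ is maximal.

*Step 4: minimal spaces.* Now $V$ is the closure of $L_\infty$ in $V''$. Since $|Kf|\le\|f\|_\infty\nu$, it suffices to show that $\nu\in V$.

For $\rho\in(0,1)$, the variable $\nu_\rho=K\chi_{[0,\rho]}$ is Poisson with mean $\rho$. For all large $j$,
$$\mathbb P\{\nu\ge2j\}\le\frac1{(2j)!}\le e^{-\rho}\frac{\rho^j}{j!}\le\mathbb P\{\nu_\rho\ge j\}.$$
Hence $\nu\chi_{\{\nu\ge2j\}}$ is stochastically dominated by $3\nu_\rho$ when $j$ is large. The distance in $V''$ from $\nu$ to $L_\infty$ is thus at most $3C_1\varphi_V(\rho)$. Let $\rho\to0$. ∎

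## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 2.** The space $L_\infty$ is recurrent, since its order continuous part is zero. So $X$ satisfies the assumptions of Sections 3 and 4. Let $T:X\to Y$ be an isomorphism.

By Proposition 4.4, $\varphi_Y(0+)=0$. Hence each of $X$ and $Y$ is minimal exactly when it is separable, and so they are both minimal or both maximal. Together with Proposition 4.4, this proves (a).

Now let $Y$ be a space on $(0,\infty)$. Regard $\mathcal G$ as a subspace of both $Y$ and $Y'$, and define
$$J=T^{-1}:\mathcal G\to X,\qquad J'=(T^*)^c:\mathcal G\to X' .$$
By Proposition 4.4 there is $C$ such that $J$ and $J'$ satisfy (6), and such that for every $n$ the maps
$$f\mapsto T^{-1}\big(f(\cdot-n)\big),\qquad f\mapsto T^*\big(f(\cdot-n)\big)$$
form a $C$-pair in $X$. All traces of these pairs equal $1$. By Corollary 4.2, $J$ and $J'$ satisfy (7) with $\delta=\delta(X,C)$, which does not depend on $n$. Proposition 5.1 shows that $X$ and $X'$ have the Kruglov property.

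It remains to identify $Y$. Put $e_n=\chi_{[n,n+1)}$. By (7) and a choice of signs, there are $x_n\in\mathcal G$ with $|x_n|=e_n$ and $\|Jx_n\|_1\ge\delta^2$. By (1), for finitely supported $(a_n)$,
$$\delta^2\|(a_n)\|_{\ell_2}\le\sqrt2\,\|T^{-1}\|\,\Big\|\sum a_ne_n\Big\|_Y .$$
Using $J'$, we get the same kind of estimate in $Y'$. By duality, $(e_n)$ is equivalent in $Y$ to the unit vector basis of $\ell_2$.

For a nonnegative decreasing integrable simple function $f$,
$$f\chi_{[1,\infty)}\le\sum_{n\ge1}f(n)e_n,\qquad\sum_{n\ge1}f(n)e_{n-1}\le f .$$
Consequently
$$\|f\|_Y\asymp\|f\chi_{[0,1]}\|_X+\Big(\sum_{n\ge1}f(n)^2\Big)^{1/2}\asymp\|f\|_{Z_X^2}.$$
The space $Z_X^2$ is separable when $X$ is, and maximal when $X$ is (see [AC]). Hence $Y=Z_X^2$. ∎

**Proof of Theorem 1.** The spaces $L_1$ and $L_\infty$ are isometric to their half-line versions. The rest of the sufficiency is Astashkin's theorem [A].

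For necessity, let $X\ne L_1,L_\infty$. If $1<p_X\le q_X<\infty$, then $X$ and $X'$ have the Kruglov property by Boyd's interpolation theorem, since $K$ is bounded on $L_p$ for $1\le p<\infty$. Otherwise Theorem 2(b) applies, once we check that $X$ is not recurrent.

If $X$ is separable, then $X/X_a=0$. If $X=L_M\ne L_\infty$, then $M$ is finite-valued, and the Luxemburg norm satisfies the standard formula
$$\operatorname{dist}(f,X_a)=\inf\Big\{\lambda>0:\int_0^1M(|f|/\lambda)<\infty\Big\}.$$
Thus $X/X_a$ is an AM-space, and so is its bidual. Recurrence would make the $X_n$ uniformly lattice isomorphic to $\ell_\infty^{2^n}$, which contradicts $\varphi_X(0+)=0$. ∎

## 7. Two further nonseparable results

**Proof of Theorem 3.** The argument adapts the idea behind Leung's isomorphisms between weak $L_p$ spaces [L].

We construct a continuous positive function $\varphi$ on $(0,\infty)$ such that $\varphi$ and $\psi(t)=t/\varphi(t)$ are nondecreasing. Put $\varphi(t)=\sqrt t$ for $t\ge a_0=1$. Given $\varphi$ on $[a_{n-1},\infty)$, extend it continuously to the left in three steps.

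1. Keep it constant down to a point $c_n<\min\{a_{n-1},2^{-n}\}$ so small that $\varphi(c_n)\nu^*(c_n)\ge n$. This is possible because $\nu$ is unbounded.
2. Continue as a multiple of $\sqrt t$ down to $b_n=c_n/4$.
3. Put $\varepsilon_n=2^{-n}b_n$ and $a_n=4^{-n}b_n$. On $[a_n,b_n]$ set $\varphi(t)=\kappa_n\varphi(t/\varepsilon_n)$, with $\kappa_n$ determined by continuity.

Then
$$\varphi(b_n)\le\tfrac12\varphi(a_{n-1}),\qquad\psi(b_n)\le\tfrac12\psi(a_{n-1}). \tag{11}$$

Let $Y$ be the Marcinkiewicz space on $(0,\infty)$ with norm $\sup_t\varphi(t)f^{**}(t)$, where $f^{**}(t)=t^{-1}\int_0^tf^*$. Let $X$ be its restriction to $[0,1]$. By (11) and (P2), $X\ne L_1,L_\infty$. By the first step, $\nu\notin X$, so $X$ fails the Kruglov property.

Let $F_n\subset Y$ consist of the functions supported in $[0,2^n]$ and constant on dyadic intervals of length $2^{-n}$. For these functions, the supremum defining the norm may be restricted to $[2^{-n},2^n]$. So
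$$U_nf=\kappa_n^{-1}f\big((\cdot-b_n)/\varepsilon_n\big)$$
embeds $F_n$ isometrically into $X$. The ranges are supported in the disjoint intervals $[b_n,2b_n]$. If $f_n\in F_n$ and $\|f_n\|\le1$, then
$$\varphi(t)(U_nf_n)^{**}(t)\le\min\Big\{1,\ \frac{\varphi(t)}{\varphi(a_n)},\ \frac{\psi(b_n)}{\psi(t)}\Big\}.$$
By (11), the sum of the right sides over $n$ is at most $5$. Hence the pointwise sum $(f_n)\mapsto\sum U_nf_n$ is bounded from $F=(\bigoplus F_n)_{\ell_\infty}$ into $X$. The averaging projections onto the spaces $U_nF_n$ provide a bounded left inverse. So $F$ embeds complementably in $X$, which is complemented in $Y$.

Conversely, $\psi(0+)=0$ and $\psi(\infty)=\infty$, so $Y$ is the dual of a separable Lorentz space. Let $\mathbb E_n$ be the averaging projection of $Y$ onto $F_n$. Then $\mathbb E_nf\to f$ weak\*. The map $f\mapsto(\mathbb E_nf)$ from $Y$ to $F$ therefore has a bounded left inverse, the weak\* limit along a free ultrafilter. So $Y$ embeds complementably in $F$.

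Finally, $F_n$ is $1$-complemented in $F_{n'}$ for $n'\ge n$, so $\ell_\infty(F)$ embeds complementably in $F$. Pełczyński's decomposition method gives $X\cong\ell_\infty(F)\cong Y$. ∎

By Theorem 1, the separable part $X_a$ of this example is not isomorphic to any r.i. space on the half-line, although its bidual $X$ is.

We close by answering Problem 1 of [AM]. The argument is independent of the rest of the paper.

**Proposition 7.1.** *The space $(L_1+L_\infty)(0,\infty)$ is not isomorphic to a dual space.*

*Proof.* This space contains a complemented copy of $L_1$. By Hagler and Stegall [HS], a dual space with this property contains a complemented copy of $C[0,1]^*$, and hence of the nonseparable space $\ell_1([0,1])$. Since $L_1+L_\infty$ is a quotient of $L_1\oplus L_\infty$, we would obtain a bounded surjection $L_1\oplus L_\infty\to\ell_1([0,1])$.

Every operator $L_\infty\to\ell_1([0,1])$ is weakly compact, because the target contains no copy of $c_0$ [AK, §5.5]. By the Schur property it is compact. As $L_1$ is separable, the surjection would have separable range, a contradiction. ∎
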